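\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{define}{Definition}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{A Short Proof of Budget Monotonicity\\ in the Adaptive Clinching Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we revisit the sale of one infinitely divisible good to bidders
with private valuations and budgets. Bhattacharya, Conitzer, Munagala and Xia
proved that the adaptive clinching auction is Budget Monotone: up to her true
budget, a bidder's utility is non-decreasing in the budget she reports. We give
a short, self-contained proof of this theorem, ties included. We follow a single
number, the excess of the bidders' money over the cost of the unsold supply, and
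show that raising one budget by $\Delta$ raises the excess by at most $\Delta$.
The bidder with the raised budget has then spent at least as much by every price
below her valuation, and her utility is a positively weighted integral of this
cumulative spending.
\end{abstract}

\section{Introduction}

In this paper, we study how the utility of a budget-constrained bidder depends
on the budget she declares. The mechanism is the {\em adaptive clinching
auction} of Dobzinski {\em et al}~\cite{DLN}, which adapts the ascending auction
of Ausubel~\cite{Aus} to hard budgets. As the price rises, each bidder buys
whatever part of the supply her rivals can no longer afford. The auction is
Pareto-optimal, and it is truthful if budgets are public.

Bhattacharya {\em et al}~\cite{BCMX} showed that, for a divisible good,
understating a budget never helps. From this {\em Budget Monotonicity Theorem}
they obtained a randomized Pareto-optimal mechanism for private budgets. Their
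proof couples two runs of the auction that differ in the budget of one bidder,
Alice. It orders the times at which each run starts clinching, at which Alice
starts clinching, and at which each run stops, and then compares her utilities
in five separate cases. Goel {\em et al}~\cite{GMP} later used a coupling to
prove monotonicity in the supply. Recently, Zhang {\em et al}~\cite{ZLS} proved
that a bidder cannot gain even by splitting her budget among false identities.
That stronger statement implies Budget Monotonicity, and they establish it
within an abstract framework of target-based clinching mechanisms.

\head{Our Results.} We prove the full Budget Monotonicity Theorem directly from
the rules of the auction. At price $p$, let $S$ be the unsold supply, let $b_j$
be the money that bidder $j$ still has in play, and call
$Z=\sum_j b_j-pS$ the {\em excess}. Write $z^+=\max(z,0)$. If Alice has
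valuation $\eta$ and reports budget $B$, the argument has three steps.
\begin{enumerate}
\item By any price $p<\eta$, Alice has spent exactly $(B-Z(p))^+$.
\item Raising $B$ by $\Delta$ raises $Z(p)$ by at most $\Delta$.
\item Her utility is $\eta\int_0^\eta (B-Z(p))^+\,p^{-2}\,dp$.
\end{enumerate}
These statements hold before clinching begins, while it goes on, and after the
auction ends. Hence we never ask who starts clinching first, which run stops
first, or whether Alice buys gradually or in one lump. We also obtain more than
the theorem asserts: her cumulative payment and allocation are monotone in $B$
at every price below $\eta$.

\head{Earlier Ideas.} The coupling is from~\cite{BCMX}. So is the observation
that larger remaining budgets go with a larger supply, and therefore fall
faster. It is used there, in some of the cases, to keep the largest remaining
budget in one run at most $\Delta$ above that in the other. Step~1 recasts the
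description of the clinching set in~\cite{BCMX}, which Goel {\em et
al}~\cite{GMP} express as $b_i=\min(B_i,b_{\max})$. Step~3 is an integrated form
of the ``wishful allocation'' identity in~\cite{GMP}. Truthfulness in the
valuation is due to~\cite{DLN}, and we include the standard argument. The
simplification comes from replacing $b_{\max}$ by $Z$, for which one comparison
covers the whole auction, and from noticing that Step~3 turns this comparison
into the theorem.\footnote{Our account of~\cite{ZLS} rests on its stated results
and its outline of the method. We have not examined its detailed proofs, and
claim no priority over it for individual ingredients.}

\head{Organization of the Paper.} Section~\ref{sec:prelim} states the theorem
and its consequence for private budgets. Section~\ref{sec:auction} defines the
auction and describes it in terms of the excess. Section~\ref{sec:proof} proves
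the theorem. No outside result is used.

\section{Preliminaries}
\label{sec:prelim}

One unit of a divisible good is for sale. Bidder $i$ has true valuation $\eta_i$
per unit and true budget $\beta_i$, and she reports $(v_i,B_i)$. If she receives
$X_i$ and pays $P_i$, her utility is $\eta_iX_i-P_i$ when $P_i\le\beta_i$, and
$-\infty$ otherwise. As in~\cite{BCMX}, an outcome is {\em Pareto-optimal} if
$\sum_iX_i=1$, and $P_j=B_j$ whenever some bidder $i$ has $X_i>0$ and $v_i<v_j$.

\subsection{Budget Monotonicity and a Consequence}

\begin{define}
\label{def:bm}
A deterministic auction is Budget Monotone if, for each bidder $i$ and any fixed
reports of the others:
\begin{enumerate}
\item for every $B_i\in[0,\beta_i]$, the report $v_i=\eta_i$ maximizes her
utility; and
\item with $v_i=\eta_i$, her utility is a non-decreasing function of $B_i$ on
$[0,\beta_i]$.
\end{enumerate}
\end{define}

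\begin{theorem}[Bhattacharya {\em et al}~\cite{BCMX}]
\label{thm:main}
For one infinitely divisible good, the adaptive clinching auction is Budget
Monotone.
\end{theorem}

For completeness, we recall how~\cite{BCMX} applies the theorem to private
budgets.

\begin{corollary}[\cite{BCMX}]
Suppose there are at least two bidders, and valuations and budgets are positive.
Run the auction, but charge bidder $i$ the amount $B_i$ with probability
$P_i/B_i$, and nothing otherwise. Then truthful reporting maximizes expected
utility and makes it non-negative, and every realized outcome is Pareto-optimal.
\end{corollary}
\begin{proof}
The lottery preserves the expected utility of each report with
$B_i\le\beta_i$. By Theorem~\ref{thm:main} the truth is the best such report,
and a truthful bidder never buys at a price above her valuation. All sales are
at positive prices, so a report with $B_i>\beta_i$ either wins nothing or has
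expected utility $-\infty$. Finally, the good is sold out, bidders with
valuations above the final price spend their whole budgets, and those with
valuations below it buy nothing (Section~\ref{sec:props}). This is
Pareto-optimality, and the lottery leaves a payment of $B_j$ unchanged.
\end{proof}

\section{The Adaptive Clinching Auction and its Excess}
\label{sec:auction}

\subsection{Auction}

We use the continuous-time rules of~\cite{BCMX}, with demands multiplied by the
price so that they are measured in money. A bidder who reports a zero valuation
or a zero budget gets nothing and is discarded. If just one bidder remains, she
faces no competing demand and clinches the good at price zero. From here on,
assume that at least two remain.

The state consists of a price $p$, a supply $S$, and effective budgets $b_i$.
Initially $p=0$, $S=1$ and $b_i=B_i$. When bidder $i$ {\em spends} an amount
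$m$, she pays $m$ and receives $m/p$ of the good, so $b_i$ falls by $m$ and $S$
falls by $m/p$. A bidder with $b_i>0$ is {\em active} if $v_i>p$, and {\em
exiting} if $v_i=p$. An active bidder $i$ is {\em clinching} if
$\sum_{j\ne i}b_j=pS$. At each moment the first applicable step below is
performed; rates are right derivatives in time.

\begin{center}
\framebox{\begin{minipage}{5.7in}
\begin{description}
\item[(I)] If $\sum_{i\text{ active}}b_i\le pS$, each active bidder spends
$b_i$. Any supply left over is sold at price $p$ to the exiting bidders, within
their effective budgets. The auction stops.
\item[(II)] If no bidder is exiting, $p$ rises at rate $1$ and each clinching
bidder spends at rate $S$.
\item[(III)] Otherwise $p$ stays fixed, the effective budget of the first
exiting bidder is written off at rate $1$ (she neither pays nor receives
anything), and each clinching bidder spends at rate $1$.
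\end{description}
\end{minipage}}
\end{center}

The leftover supply in Step (I) may be divided in any way. The price moves only
when nobody is exiting, so $b_j=0$ once $p>v_j$. Let $p_f$ be the final price.

\subsection{Properties}
\label{sec:props}

\begin{define}
The excess is $Z=\sum_jb_j-pS$.
\end{define}

Spending lowers $\sum_jb_j$ and $pS$ equally, so it does not affect $Z$. Thus,
no matter who is clinching,
\begin{equation}
\label{eq:rate}
\text{$Z$ falls at rate $S$ in Step (II), and at rate $1$ in Step (III).}
\end{equation}
As long as the test in Step (I) fails, $Z>0$. By continuity $Z\ge0$ when the
test first succeeds, so there is enough money for Step (I) to sell all of the
supply.

We now index the state by price. For $p<p_f$, let $Z(p)$, $S(p)$ and $b_i(p)$ be
the values at the moment the clock leaves $p$. For $p\ge p_f$, set them all to
zero. A left limit such as $Z(p_-)$, for $0<p\le p_f$, is then the value at the
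moment the clock reaches $p$. Let $P_i(p)$ be the total that bidder $i$ spends
at prices up to and including $p$. By~\eqref{eq:rate},
\begin{equation}
\label{eq:ode}
Z(0)=\sum_jB_j,\qquad\text{and}\qquad Z'(p)=-S(p)\ \text{ except at the
valuations and at $p_f$.}
\end{equation}

\begin{lemma}
\label{lem:cap}
If $v_i>p$, then $b_i(p)=\min(B_i,Z(p))$ and $P_i(p)=(B_i-Z(p))^+$.
\end{lemma}
\begin{proof}
The clinching condition says exactly that $b_i=Z$, and by~\eqref{eq:rate} a
clinching bidder spends at the rate at which $Z$ falls. Initially $b_i=B_i<Z$.
So $b_i$ stays at $B_i$ until $Z$ comes down to it, and equals $Z$ from then on.
If $p\ge p_f$, the bidder has spent all her money by the end of Step (I), and
$Z(p)=0$.
\end{proof}

Since $B_i<Z(0)$ for every $i$, nothing is sold at price zero. The next lemma
describes the jumps of $Z$.

\begin{lemma}
\label{lem:jump}
For $p>0$, let $W(p)=\sum_{j:v_j>p}b_j(p_-)-pS(p_-)$ and
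$M(p)=\sum_{j:v_j=p}B_j$. Then
\[ Z(p)=W(p)^+=\big(Z(p_-)-M(p)\big)^+. \]
Moreover, a bidder with $v_j<p_f$ buys nothing.
\end{lemma}
\begin{proof}
For $p>p_f$ all three expressions vanish. Let $p\le p_f$ and $z=Z(p_-)$. When
the clock reaches $p$, the test in Step (I) reads $W(p)\le0$. Step (III) lowers
both sides of that test equally. So either $W(p)\le0$ and the auction stops at
once, or Step (III) writes off all exiting budgets and leaves $Z(p)=W(p)>0$.
This is the first equality. By Lemma~\ref{lem:cap},
\[ W(p)=z-\sum_{j:v_j=p}\min(B_j,z). \]
If some $B_j$ in this sum is at least $z$, then $W(p)$ and $z-M(p)$ are both
non-positive; otherwise they are equal. This is the second equality. Finally, if
$v_j=p<p_f$, then $W(p)>0$ forces $B_j<z$. Bidder $j$ therefore reaches her
valuation with her budget intact, and it is written off.
\end{proof}

\begin{lemma}
\label{lem:supply}
For $0<p<\max_iv_i$,
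\[ S(p)=\min\Big\{1,\ \min_{i:v_i>p}\ \frac1p\sum_{j\ne i}b_j(p)\Big\}. \]
\end{lemma}
\begin{proof}
Both sides vanish if $p\ge p_f$, so let $p<p_f$. We have $S(p)\le1$, and the
inequality $b_i(p)\le Z(p)$ of Lemma~\ref{lem:cap} says that
$pS(p)\le\sum_{j\ne i}b_j(p)$. If $S(p)<1$, some bidder $i$ has bought
something. Then $v_i\ge p_f>p$ by Lemma~\ref{lem:jump}, and $b_i(p)<B_i$. Hence
$b_i(p)=Z(p)$, and her inequality is tight.
\end{proof}

\section{The Budget Monotonicity Theorem}
\label{sec:proof}

\subsection{Notation}

Fix a bidder, Alice, with true valuation $\eta$, and fix the other reports. The
subscript $*$ marks her quantities. She reports at most her true budget, so her
utility is finite. If she has no rival, every positive report wins her the whole
good for free, and the theorem is immediate. A zero report gives utility $0$,
whereas reporting $\eta$ gives at least $0$; and if $\eta=0$, no report gives
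more than $0$. We may therefore assume that she has a rival, and that $\eta$ and
her reports are positive.

\head{Formula for Utility.} Suppose Alice reports $\eta$. Each unit of money she
spends at a price $q\le\eta$ earns her $\eta/q-1=\int_q^\eta\eta p^{-2}\,dp$.
Adding up her spending and exchanging the order of integration, her utility is
\begin{equation}
\label{eq:utility}
u=\int_{(0,\eta]}\Big(\frac{\eta}{q}-1\Big)\,dP_*(q)
 =\eta\int_0^\eta\frac{P_*(p)}{p^2}\,dp .
\end{equation}

\head{Two Auctions.} Let Alice report $(\eta,B)$ in auction {\sc Low}, and
$(\eta,B+\Delta)$ in auction {\sc High}, where $\Delta>0$. The superscripts $0$
and $1$ refer to {\sc Low} and {\sc High}. We compare the two at equal prices.

\subsection{Proof}

\begin{lemma}[Comparison Lemma]
\label{lem:compare}
For every $p<\eta$, we have $Z^1(p)\le Z^0(p)+\Delta$.
\end{lemma}
\begin{proof}
Let $g=Z^1-Z^0$, so that $g(0)=\Delta$. Cut $[0,\eta)$ into finitely many
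intervals at the valuations and the two final prices.

Within an interval, $g$ is continuous and $g'=S^0-S^1$ by~\eqref{eq:ode}.
Wherever $g(p)>\Delta$, Lemma~\ref{lem:cap} gives $b^1_j(p)\ge b^0_j(p)$ for all
$j$ (both are zero if $v_j\le p$). Lemma~\ref{lem:supply} then gives
$S^1(p)\ge S^0(p)$, that is, $g'(p)\le0$. So if $g\le\Delta$ at the start of an
interval, then $g\le\Delta$ throughout it.

At a cut point $p$, the quantity $M(p)$ is the same in both auctions, because
$p<\eta$. By Lemma~\ref{lem:jump}, both excesses pass through the same map
$z\mapsto(z-M(p))^+$, and this map preserves the inequality
$z^1\le z^0+\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\em The budget.} By Lemmas~\ref{lem:cap} and~\ref{lem:compare}, for every
$p<\eta$,
\begin{equation}
\label{eq:dominate}
P^1_*(p)=\big(B+\Delta-Z^1(p)\big)^+\ \ge\ \big(B-Z^0(p)\big)^+=P^0_*(p).
\end{equation}
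Hence $u^1\ge u^0$ by~\eqref{eq:utility}. This is condition~2 of
Definition~\ref{def:bm}.

\smallskip
{\em The valuation.} Fix Alice's reported budget, and consider a reference run
in which she reports a valuation $\bar v>\eta$. Suppose she reports $v<\bar v$
instead. At prices below $v$ the two runs are identical, and at prices above $v$
she buys nothing. We claim that at price $v$ she spends no more than in the
reference run. Indeed, if she spends $m>0$ at price $v$, she does so as an
exiting bidder in Step (I), at the moment the clock reaches $v$. Thus
\[ m\le b_*(v_-)\qquad\text{and}\qquad
   m\le vS(v_-)-\sum_{j\ne *:\,v_j>v}b_j(v_-). \]
In the reference run, the second inequality reads $W(v)\le b_*(v_-)-m$. By
Lemmas~\ref{lem:cap} and~\ref{lem:jump}, that run has
$b_*(v)\le Z(v)=W(v)^+\le b_*(v_-)-m$, which proves the claim.

So each report below $\bar v$ gives Alice a part of her reference purchases, at
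the same prices. The report $\eta$ keeps every purchase priced below $\eta$ and
none priced above $\eta$, so no other part has higher utility. Since $\bar v$ is
arbitrarily large, this is condition~1.
\end{proof}

The same comparison also controls the quantity that Alice receives.

\begin{corollary}
By every price $p<\eta$, Alice has paid at least as much, and received at least
as much, in {\sc High} as in {\sc Low}.
\end{corollary}
\begin{proof}
The payments are compared in~\eqref{eq:dominate}. The quantity received is
$\int_{(0,p]}q^{-1}\,dP_*(q)=P_*(p)/p+\int_0^pP_*(q)\,q^{-2}\,dq$, and
\eqref{eq:dominate} applies to both terms.
\end{proof}

\end{document}
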